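\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\op}{\operatorname}
\newcommand{\hull}{\op{hull}}
\newcommand{\PSL}{\op{PSL}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathbb H}
\renewcommand{\Re}{\op{Re}}
\renewcommand{\Im}{\op{Im}}
\newcommand{\M}{\mathsf M}
\newcommand{\T}{\mathsf T}
\newcommand{\FM}{\mathrm{F}\mathsf{M}}
\newcommand{\RFM}{\mathrm{RF}\mathsf{M}}
\newcommand{\RFPM}{\mathrm{RF}_+\mathsf{M}}
\newcommand{\horo}{\mathfrak h}
\newcommand{\Horo}{\mathcal H}
\newcommand{\ov}{\overline}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
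\newcommand{\ba}{\backslash}
\newcommand{\eps}{\varepsilon}

\title[Horocycles and bounded geodesics]{Horocycles and bounded geodesics in
hyperbolic 3-manifolds with round Sierpi\'nski limit sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M$ be a geometrically finite hyperbolic 3-manifold with a round
Sierpi\'nski limit set. Kim and Lee determined the orbit closures of the
horocycle flow on the frame bundle of $\M$. We give a short proof of their
theorem. It rests on the recurrence of horocycles, at all large scales, toward
one compact set of bounded geodesics, which removes the cusps from the
argument. The classification of closures of geodesic planes, an input to the
earlier proofs, is obtained as a corollary.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M=\Ga\ba\H^3$ be a complete oriented hyperbolic 3-manifold. By a
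\emph{horocycle} in $\M$ we mean the image of a horocycle lying in a geodesic
plane of $\H^3$. For $\M$ of finite volume, the closure of every horocycle is a
properly immersed submanifold, by the work of Shah \cite{Shah} and Ratner
\cite{Ratner}.

This rigidity persists in infinite volume when $\M$ is geometrically finite and
has a \emph{round Sierpi\'nski limit set}, that is, when the complement of the
limit set $\La\subset\widehat\C$ of $\Ga$ consists of infinitely many round open
disks whose closures are pairwise disjoint. McMullen-Mohammadi-Oh
\cite{MMOhoro} proved it in the absence of cusps, and Lee-Oh \cite{LO} carried
their result to higher dimensions. Cusps were allowed by Kim-Lee \cite{KL}. The
purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{KL}}]\label{thm.mnfd}
Suppose that $\M$ is geometrically finite and has a round Sierpi\'nski limit
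set. Then the closure of a horocycle $\chi\subset\M$ is one of the following:
\begin{enumerate}
\item $\chi$ itself;
\item a compact horosphere;
\item a properly immersed surface parallel to a totally geodesic surface;
\item $\M$.
\end{enumerate}
\end{theorem}

\subsection*{Horocycle flows on frame bundles}
The frame bundle of $\M$ is $\FM=\Ga\ba G$, where $G=\PSL_2(\C)$. Writing
$n_z=\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$, we set
$$H=\PSL_2(\R),\quad N=\{n_z:z\in\C\},\quad U=\{n_t:t\in\R\},\quad
V=\{n_{it}:t\in\R\}.$$
Horocycles are the projections of $U$-orbits. Let $\RFPM$ be the set of frames
whose geodesic has its forward endpoint in $\La$, and $\RFM$ the set of those
whose geodesic has both endpoints in $\La$. Theorem \ref{thm.mnfd} is deduced
from the following statement.

\begin{theorem}[{\cite[Theorem 1.2]{KL}}]\label{thm.main}
Let $\M$ be as in Theorem \ref{thm.mnfd}. Every $x\in\FM$ satisfies one of the
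following:
\begin{enumerate}
\item $xU$ is closed;
\item $xN$ is compact and $\ov{xU}=xN$;
\item $\ov{xU}=xvHv^{-1}\cap\RFPM$ for some $v\in V$ such that $xvH$ is closed;
\item $\ov{xU}=\RFPM$.
\end{enumerate}
\end{theorem}

\subsection*{On the proof}
We use the method of minimal sets and polynomial divergence, due to Margulis
\cite{Margulis} and developed by Dani-Margulis \cite{DM} and Shah \cite{Shah}.
Its adaptation to infinite volume, through thick sets of return times and
relatively minimal sets, is due to McMullen-Mohammadi-Oh
(\cite{MMOplanes}, \cite{MMOhoro}). We depart from the proof in \cite{KL} at two
points.

The first concerns the cusps. The argument of \cite{KL} uses the recurrence of
horocycles to the complement of a cusp neighborhood, proved by Benoist-Oh
\cite{BO}. A limit of such returns may lie on a compact horocycle. For this
reason \cite{KL} treats orbit closures with and without compact horocycles
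separately, using the polynomial blowup of \cite{DM} and \cite{Shah} and the
equidistribution of expanding horospheres \cite{Winter}. We choose the return
times more carefully, so that the returns converge to a compact set $W$ which is
\emph{invariant under the geodesic flow} (Theorem \ref{thm.rec}). No frame of
$W$ points into a cusp, so compact horocycles never arise as limits, and none of
this analysis is needed. The times are found by the nested interval construction
of badly approximable numbers, which goes back to Schmidt \cite{Schmidt}; see
\cite{Dani}, \cite{McMullen} for bounded geodesics and \cite{BFKRW} for the
construction inside a fractal set.

The second concerns geodesic planes. Let $A$ be the geodesic flow. Both
\cite{MMOhoro} and \cite{KL} pass from an $AU$-orbit to a closed $H$-orbit by
quoting the classification of $H$-orbit closures, and then blow up near that
$H$-orbit. We blow up directly near an $AU$-invariant set. The factorization
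\eqref{eq.factor} of a $2\times2$ matrix makes this possible: its error term
tends to the identity, whereas the earlier blowup absorbs it into $H$. One
application then shows both that the set comes from a closed $H$-orbit and that
the $U$-orbit closure contains nothing else (Theorem \ref{thm.plane}).

Apart from standard facts on Kleinian groups and Lie groups, the only result we
quote is the density of $N$-orbits at conical limit points (Theorem
\ref{thm.N}), which is also used in \cite{KL}. The elementary lemmas of Section
\ref{sec.mnfd} are known, and we include their proofs.

\subsection*{Geodesic planes}
Since we do not use the classification of $H$-orbit closures, we can recover it.
The following is due to McMullen-Mohammadi-Oh \cite{MMOplanes} when there are no
cusps, and to Benoist-Oh \cite{BO} in general.

\begin{corollary}\label{cor.planes}
Let $\M$ be as in Theorem \ref{thm.mnfd} and $x\in\RFM$. If $xH$ is not closed,
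then $\ov{xH}=\RFPM\cdot H$.
\end{corollary}

\subsection*{Structure of the paper}
\begin{itemize}
\item Section \ref{sec.group} contains the matrix computation, and Section
\ref{sec.mnfd} the geometric preliminaries.
\item Section \ref{sec.rec} proves the recurrence toward bounded geodesics.
\item Section \ref{sec.min} finds, in a $U$-orbit closure, a minimal set
invariant under a conjugate of $A$.
\item Section \ref{sec.plane} describes this set and the orbit closure near it.
\item Section \ref{sec.fin} deduces the three statements above.
\end{itemize}

\section{Subgroups of $\PSL_2(\C)$}\label{sec.group}

We let $G$ act on $\H^3=\C\times(0,\infty)$, with basepoint $o=(0,1)$, and on
$\widehat\C$. Put $g^+=g(\infty)$ and $g^-=g(0)$ for $g\in G$, and
$$u_t=n_t,\qquad v_t=n_{it},\qquad
a_s=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad
A=\{a_s:s\in\R\}.$$
Then $u_ta_so=(t,e^s)$ and $a_{-s}n_za_s=n_{e^{-s}z}$. The group $AV$ normalizes
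$U$, and its non-trivial one-parameter subgroups are $V$ and the conjugates
$vAv^{-1}$, $v\in V$. The group $H$ preserves $\widehat\R=\R\cup\{\infty\}$, the
stabilizer of $\infty$ in $H$ is $AU$, and $H=AUK_H$ with $K_H=\op{PSO}(2)$. For
$\lambda>0$ we write $D(\lambda)=\op{diag}(\lambda^{-1},\lambda)\in A$.

\subsection*{Unipotent blowup}
To a matrix $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of
determinant one we attach two polynomials in a real variable $t$:
$$\sigma(t)=ct+d,\qquad
q(t)=\Im\big((at+b)\ov{\sigma(t)}\big)=\alpha t^2+\beta t+q(0),$$
where $\alpha=\Im(a\bar c)$ and $\beta=\Im(a\bar d+b\bar c)$. If
$\sigma(t)\ne0$, then $q(t)=|\sigma(t)|^2\Im g(t)$, and multiplying out gives
\begin{equation}\label{eq.factor}
gu_t=u_{\Re g(t)}\,D(|\sigma(t)|)\,v_{q(t)}\,E(t),\qquad
E(t):=\frac1{|\sigma(t)|}
\begin{pmatrix}\ov{\sigma(t)}&0\\c&\sigma(t)\end{pmatrix}.
\end{equation}
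For a sequence $g_n\to e$ in $G$, we choose matrices tending to the identity and
write $c_n,\sigma_n,q_n,\alpha_n,\beta_n,E_n$ for the corresponding objects.

\begin{lemma}\label{lem.matrix}
\begin{enumerate}
\item If $g\in H$, then $q=0$ and $E(t)\to e$ in $G$ as $|t|\to\infty$.
\item If $g_n\to e$, and $t_n\in\R$ satisfies $\alpha_nt_n\to0$ and
$\liminf|\sigma_n(t_n)|>0$, then $E_n(t_n)\to e$ in $G$.
\item If $\Re a\ne0$ and $\alpha=\beta=0$, then $g\in HV$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) holds because $\sigma(t)$ is real and $c/|\sigma(t)|\to0$.

For (2), we drop the index from the entries of $g_n$, so that $a,d\to1$ and
$c\to0$. Then
$$\Im\big(a\,\ov{\sigma_n(t_n)}\big)=\alpha_nt_n+\Im(a\bar d)\to0.$$
Dividing by $|\sigma_n(t_n)|$, we see that the diagonal entries of $E_n(t_n)$
approach $\{\pm1\}$. Its lower left entry tends to $0$.

In (3), $c/a$ is real since $\alpha=0$. Substituting $d=1/a+bc/a$ gives
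$\beta=\Im(a/\bar a)$. Hence $a$ and $c$ are real, and
$g=\left(\begin{smallmatrix}a&0\\c&1/a\end{smallmatrix}\right)n_{b/a}\in HN=HV$.
\end{proof}

\section{Hyperbolic 3-manifolds}\label{sec.mnfd}

From now on, $\Ga<G$ is a torsion-free geometrically finite Kleinian group with
a round Sierpi\'nski limit set $\La$. The letters $B,B'$ denote components of
$\widehat\C-\La$. Being disjoint round disks, only finitely many of them have
spherical diameter above a given positive number. Writing $[g]=\Ga g$, we have
$$\RFPM=\{[g]:g^+\in\La\}=\RFM\cdot N,\qquad \RFM=\{[g]:g^\pm\in\La\}.$$
For $x\in\RFPM$, consider the closed set
$$\T(x):=\{t\in\R:xu_t\in\RFM\}.$$
To work \emph{in the coordinates of $x$} means to conjugate $\Ga$ so that
$x=[e]$. In these coordinates $\infty\in\La$, $\T(x)=\La\cap\R$, and each $B$ is
a Euclidean disk or half-plane. In particular $B$ is convex.

\subsection*{Conical and parabolic limit points}
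A limit point is \emph{conical} if a geodesic ray toward it returns to a compact
subset of $\M$ at arbitrarily large times. We call a frame $[g]$ conical if
$g^+$ is a conical limit point. This property is preserved by $AN$.

We recall the structure of geometrically finite groups \cite{Bowditch}. The
limit set is the disjoint union of the conical points and the set $\mathcal P$
of parabolic fixed points. The set $\mathcal P$, possibly empty, consists of
finitely many $\Ga$-orbits, and the stabilizer of $p\in\mathcal P$ acts
cocompactly on $\La-\{p\}$. There is a $\Ga$-invariant, locally finite family of
open horoballs $\horo_p$, based at the points $p\in\mathcal P$, with disjoint
closures. If all of them are shrunk by the same hyperbolic distance, then $\Ga$
acts cocompactly on the part of $\hull(\La)$ outside the shrunken horoballs. We
let $\Horo\subset\FM$ be the set of frames based in the image of
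$\bigcup_p\horo_p$.

Since $\La$ is not contained in a circle, $\Ga$ is Zariski dense in the real
algebraic group $G$. The following theorem therefore applies.

\begin{theorem}[{Ferte \cite{Ferte}; see also \cite[Corollary 3.2]{MS}}]
\label{thm.N}
For a Zariski dense Kleinian group, every conical frame $x$ satisfies
$\ov{xN}=\RFPM$.
\end{theorem}

\subsection*{The boundary of the convex core}
For the next three lemmas, compare \cite[Lemma 9.2]{MMOplanes} and
\cite[Section 3]{KL}.

\begin{lemma}\label{lem.geom}
\begin{enumerate}
\item If $x\in\RFPM$ is not conical, then $xN$ is a compact torus.
\item The stabilizer of each $B$ acts cocompactly on the plane
$\hull(\partial B)$, and there is $d_0>0$ such that the half-spaces $\hull(B)$
and $\hull(B')$ are at distance at least $d_0$ whenever $B\ne B'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\infty\in\mathcal P$. If its stabilizer had rank one, then
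$\La\cap\C$ would lie in a strip. The two half-planes outside the strip would
lie in disks whose closures contain $\infty$, hence in a single $B$. This is
impossible, as $B$ is convex and $B\ne\C$. So $\Ga\cap N$ is a lattice in $N$,
which proves (1).

A sufficiently large disk, or a half-plane, meets its translates by a basis of
this lattice without being invariant under the lattice. Hence the disks $B$ have
bounded radii, and the planes $\hull(\partial B)$ all miss some horoball at
$\infty$. As there are finitely many cusps, these planes lie in a
$\Ga$-cocompact part of $\hull(\La)$. They are disjoint and locally finite, so
their union projects to a compact embedded surface in $\M$. The compactness of
this surface and the existence of an embedded collar around it give (2).
\end{proof}

\begin{lemma}\label{lem.boundary}
If $x\in\RFPM$ and $\T(x)=\emptyset$, then $x=zv$, where $v\in V$ and $zH$ is a
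compact subset of $\RFM$. In particular, $\ov{xU}$ is compact and consists of
conical frames.
\end{lemma}

\begin{proof}
In the coordinates of $x$, the line $\R$ lies in some $B$, which must be a
horizontal half-plane. So $\partial B=v^{-1}\widehat\R$ for some $v\in V$. By
Lemma \ref{lem.geom}(2), $z=xv^{-1}$ has a compact $H$-orbit, contained in
$\RFM$. Frames in $zH$ have bounded $A$-orbits, so they are conical, and
$\ov{xU}\subset zHv$.
\end{proof}

\begin{lemma}\label{lem.thick}
There is $k>2$ such that for all $x\in\RFPM$, $t\in\T(x)$ and $\rho>0$, some
$t'\in\T(x)$ satisfies $\rho\le|t'-t|\le k\rho$.
\end{lemma}

\begin{proof}
Choose $k$ with $4/\sqrt{k-2}<d_0$. Replacing $x$ by $xu_ta_{\log\rho}$, we may
take $t=0$ and $\rho=1$. If there is no such $t'$, then in the coordinates of
$x$ we have $[-k,-1]\subset B$ and $[1,k]\subset B'$. Here $B\ne B'$, by
convexity and since $0\in\La$. The points $(\mp2,\sqrt{k-2})$ lie on the
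semicircles over these two intervals, hence in $\hull(B)$ and $\hull(B')$
respectively. Their distance is at most $4/\sqrt{k-2}<d_0$, a contradiction.
\end{proof}

\section{Recurrence toward bounded geodesics}\label{sec.rec}

With $k$ as in Lemma \ref{lem.thick}, put
$$\eps:=\frac1{128k^2},\qquad \kappa:=4k+3.$$
Let $\horo_p'$ be obtained by shrinking $\horo_p$ by the distance
$\log(1/\eps)$. Let $W'$ be the set of frames in $\RFM$ based outside the image
of $\bigcup_p\horo'_p$, and set
$$W:=\{x\in\RFM:xA\subset W'\}.$$
Both $W'$ and $W$ are compact. Moreover $W$ is $A$-invariant, so \emph{every
frame in $W$ is conical}. This section proves the following.

\begin{theorem}\label{thm.rec}
\begin{enumerate}
\item Let $x_n\in\RFPM$ converge to a conical frame, and let $r_n\to\infty$ be
such that $\T(x_n)\cap[-r_n,r_n]\ne\emptyset$. Then, along a subsequence, there
are $t_n\in\R$ with $r_n\le|t_n|\le\kappa r_n$ such that $x_nu_{t_n}$ converges
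to a point of $W$.
\item Every non-empty closed $AU$-invariant subset of $\RFPM$ meets $W$.
\end{enumerate}
\end{theorem}

\subsection*{Badly approximable return times}
Fix $x\in\RFPM$ and work in its coordinates. For $p\in\mathcal P-\{\infty\}$,
let $\delta_p$ be the Euclidean diameter of $\horo_p$, so that $\horo_p'$ has
diameter $\eps\delta_p$. We have
\begin{equation}\label{eq.horo}
(z,\eta)\in\horo_p\iff|z-p|^2+\eta^2<\delta_p\eta,
\end{equation}
and the disjointness of the horoballs gives $|p-p'|^2\ge\delta_p\delta_{p'}$ for
$p\ne p'$.

\begin{lemma}\label{lem.bad}
For any $t_0\in\T(x)$ and $r>0$, there is $t\in\T(x)$ such that $|t-t_0|\le2r$
and
$$|t-p|\ge\eps\min(r,\delta_p)\quad\text{for all }p\in\mathcal P-\{\infty\}.$$
\end{lemma}

\begin{proof}
Let $\rho_j=r(8k)^{-j}$ for $j\ge0$. Given $t_j\in\T(x)$, we find
$t_{j+1}\in\T(x)$ with
$$|t_{j+1}-t_j|\le\rho_j,\qquad
|t_{j+1}-p|\ge\frac{\rho_j}{2k}\quad\text{whenever }\delta_p>4\rho_j.$$
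Indeed, the points $p$ with $\delta_p>4\rho_j$ are more than $4\rho_j$ apart, so
at most one of them lies within $2\rho_j$ of $t_j$. The others impose no
condition. By Lemma \ref{lem.thick}, there is $t'\in\T(x)$ with
$\rho_j/k\le|t'-t_j|\le\rho_j$. One of $t_j$ and $t'$ is at distance at least
$\rho_j/(2k)$ from the remaining point, and we take it as $t_{j+1}$.

The limit $t=\lim t_j\in\T(x)$ satisfies $|t-t_j|\le2\rho_j$ for all $j$. Since
$2\rho_{j+1}=\rho_j/(4k)$, we get $|t-p|\ge\rho_j/(4k)$ whenever
$\delta_p>4\rho_j$. Given $p$, take the least such $j$. If $j=0$, then
$|t-p|\ge r/(4k)\ge\eps r$. Otherwise $\delta_p\le4\rho_{j-1}=32k\rho_j$, and
$|t-p|\ge\eps\delta_p$.
\end{proof}

\begin{lemma}\label{lem.ray}
There is $C>1$, depending only on $k$, with the following property. Let
$x\in\RFPM$ and $0<R\le r$ satisfy $\T(x)\cap[-r,r]\ne\emptyset$ and
$xa_{\log R}\notin\Horo$. Then there is $t\in\R$ with $r\le|t|\le\kappa r$ such
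that
$$xu_ta_s\in W'\quad\text{for all }s\le\log(R/C).$$
\end{lemma}

\begin{proof}
Lemma \ref{lem.thick}, applied with $\rho=4r$ to a point of $\T(x)\cap[-r,r]$,
gives $t_0\in\T(x)$ with $3r\le|t_0|\le(4k+1)r$. Let $t\in\T(x)$ be given by
Lemma \ref{lem.bad}, so that $r\le|t|\le\kappa r$. Put
$C=(1+\kappa/\eps)^2+\eps^{-2}$. We must show that $(t,\eta)\notin\horo_p'$ for
all $p\in\mathcal P$ and $0<\eta\le R/C$, knowing that $(0,R)\notin\horo_p$.

If $p=\infty$, then $\horo_p$ lies above height $R$. If $|t-p|\ge\eps\delta_p$,
then the whole vertical line over $t$ misses $\horo_p'$. In the remaining case
$|t-p|\ge\eps r$, and hence $|p|\le(1+\kappa/\eps)|t-p|$ and $R\le|t-p|/\eps$.
By \eqref{eq.horo},
$$\delta_pR\le|p|^2+R^2\le C|t-p|^2.$$
Thus $\delta_p\eta\le|t-p|^2$, and $(t,\eta)\notin\horo_p$ by \eqref{eq.horo}
again.
\end{proof}

\subsection*{Proof of Theorem \ref{thm.rec}}
(1) Let $y=\lim x_n$. A geodesic ray toward a conical point cannot remain in the
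closure of one $\horo_p$. So $ya_s\notin\ov\Horo$ for an unbounded set of $s>0$.
For each such $s$, we have $x_na_s\notin\Horo$ for all large $n$. Hence we can
choose $R_n\le r_n$, tending to $\infty$ slowly, with
$x_na_{\log R_n}\notin\Horo$ for large $n$. Let $t_n$ be given by Lemma
\ref{lem.ray}. For each fixed $s\in\R$, we have $x_nu_{t_n}a_s\in W'$ for all
large $n$. As $W'$ is compact, a subsequence of $x_nu_{t_n}$ converges, and its
limit lies in $W$.

(2) Let $Z$ be such a set and $x\in Z$. If $\T(x)\neq\emptyset$, then $Z$ meets
$\RFM$. Otherwise $x=zv$ as in Lemma \ref{lem.boundary}, and
$xa_s=za_s(a_{-s}va_s)$ accumulates on $zH\subset\RFM$ as $s\to+\infty$. In both
cases there is $y\in Z\cap\RFM$. No horoball contains a complete geodesic, so we
may assume that $y\notin\Horo$. Apply Lemma \ref{lem.ray} to $ya_{-n}$ with
$R=r=e^n$. As in (1), the resulting frames $ya_{-n}u_{t_n}\in Z$ accumulate at a
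point of $W$. \qed

\begin{corollary}\label{cor.rec}
If $x$ is conical, then $xu_{t_n}$ converges to a conical frame for some
$|t_n|\to\infty$. If $\T(x)\ne\emptyset$, the limit can be taken in $W$.
\end{corollary}

\begin{proof}
If $\T(x)\ne\emptyset$, apply Theorem \ref{thm.rec}(1) to the constant sequence
$x$. Otherwise use Lemma \ref{lem.boundary}.
\end{proof}

\section{A minimal set in a $U$-orbit closure}\label{sec.min}

We use the following variant of the relatively minimal sets of
\cite{MMOplanes}.

\begin{definition}
A closed $U$-invariant set $Y\subset\RFPM$ is \emph{conically minimal} if it
contains a conical frame and $\ov{yU}=Y$ for every conical $y\in Y$. Its
\emph{stabilizer} is the closed subgroup $\{\ell\in AV:Y\ell=Y\}$ of $AV$.
\end{definition}

If $Y$ is conically minimal, then so is $Y\ell$ for every $\ell\in AV$. Hence,
for a closed $U$-invariant set $X$,
\begin{equation}\label{eq.min}
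Y\ell\cap X\text{ contains a conical frame}\quad\Longrightarrow\quad
Y\ell\subset X.
\end{equation}
When $X=Y$, the conclusion is $Y\ell=Y$, since both sets are the closure of the
$U$-orbit of that frame. The goal of this section is the following.

\begin{theorem}\label{thm.min}
Let $x$ be conical and $X=\ov{xU}\ne\RFPM$. Then $X$ contains a conically
minimal set whose stabilizer is $vAv^{-1}$ for some $v\in V$.
\end{theorem}

\begin{lemma}\label{lem.nondiscrete}
The stabilizer of a conically minimal set $Y$ is not discrete.
\end{lemma}

\begin{proof}
Since $\RFPM=\RFM\cdot UV$, after translating $Y$ by an element of $V$ we may
assume that it contains a conical frame $y\in\RFM$. The limit points of $yu_t$
as $|t|\to\infty$ form a closed $U$-invariant subset of $Y$. It contains a
conical frame by Corollary \ref{cor.rec}, so it equals $Y$. Thus
$y_n:=yu_{\tau_n}\to y$ for some $|\tau_n|\to\infty$. Write $y=y_ng_n$ with
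$g_n\to e$.

We have $c_n\ne0$ for large $n$. Otherwise, in the coordinates of $y$,
infinitely many of the non-trivial elements $u_{\tau_n}g_n\in\Ga$ would fix
$\infty$, with multipliers tending to $1$. But the stabilizer of a conical point
in $\Ga$ is trivial or is generated by a loxodromic element.

So we can define $r_n\to\infty$ by
$\max(|c_n|r_n,|\alpha_n|r_n^2,|\beta_n|r_n)=1$. Along a subsequence we have, as
polynomials in $\tau$,
$$\sigma_n(r_n\tau)\to1+\zeta\tau,\qquad q_n(r_n\tau)\to Q(\tau),$$
where $|\zeta|\le1$, $Q(0)=0$, and $\zeta$ and $Q$ are not both zero.
Consequently
$$\ell(\tau):=D(|1+\zeta\tau|)\,v_{Q(\tau)}\in AV$$
tends to $e$ as $\tau\to0$, and differs from $e$ for all small $\tau\ne0$.

Let $0<\lambda<1/(2\kappa)$, and apply Theorem \ref{thm.rec}(1) to the constant
sequence $y$ and the scales $\lambda r_n$. Along a further subsequence we obtain
$t_n$ with
$$yu_{t_n}\to z\in Y\cap W,\qquad t_n/r_n\to\tau,\qquad
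\lambda\le|\tau|\le\kappa\lambda.$$
Here $\alpha_nt_n\to0$ and $\lim|\sigma_n(t_n)|\ge1/2$, so $E_n(t_n)\to e$ by
Lemma \ref{lem.matrix}(2). By \eqref{eq.factor},
$$yu_{t_n}=y_ng_nu_{t_n}\in Y\,D(|\sigma_n(t_n)|)\,v_{q_n(t_n)}\,E_n(t_n).$$
In the limit, $z\in Y\ell(\tau)$. Since $z$ is conical, $Y\ell(\tau)=Y$ by
\eqref{eq.min}. Letting $\lambda\to0$ proves the lemma.
\end{proof}

\subsection*{Proof of Theorem \ref{thm.min}}
We first find a conically minimal set $Y\subset X$. If $\T(z)=\emptyset$ for
some $z\in X$, take a minimal non-empty closed $U$-invariant subset of
$\ov{zU}$, which is a compact set of conical frames by Lemma \ref{lem.boundary}.
Otherwise, by Corollary \ref{cor.rec}, $\ov{zU}$ meets $W$ for every conical
$z\in X$. As $W$ is compact, Zorn's lemma gives a set $Y$ which is minimal among
the closed $U$-invariant subsets of $X$ meeting $W$. This $Y$ is conically
minimal.

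Let $L$ be the stabilizer of $Y$. It does not contain $V$, since $Y$ would then
be $N$-invariant, hence equal to $\RFPM$ by Theorem \ref{thm.N}. By Lemma
\ref{lem.nondiscrete}, $L$ contains a non-trivial one-parameter subgroup, which
must be of the form $vAv^{-1}$. Now $L\cap V$ is a proper subgroup of $V$
normalized by $A$, so it is trivial. Therefore $L=vAv^{-1}$. \qed

\section{A $U$-orbit closure containing an $AU$-invariant set}\label{sec.plane}

The goal of this section is the following description.

\begin{theorem}\label{thm.plane}
Let $X\subsetneq\RFPM$ be closed and $U$-invariant, and let $Y\subset X$ be
conically minimal with stabilizer $A$. Then there is $y\in Y\cap W$ such that:
\begin{enumerate}
\item for some open neighborhood $O\subset G$ of $e$, every $g\in O$ with
$yg\in X$ lies in $HV$;
\item $yH$ is closed and $Y=yH\cap\RFPM$.
\end{enumerate}
\end{theorem}

We begin with a criterion for density. The same limit of conjugates of $A$ is
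used in \cite[Lemma 7.3]{KL}.

\begin{lemma}\label{lem.sweep}
Let $X\subset\RFPM$ be closed and $U$-invariant, and let $Y$ be an $A$-invariant
set. Suppose that $|s_j|\to\infty$, and that each $Yv_{s_j}$ is contained in $X$
and meets $W$. Then $X=\RFPM$.
\end{lemma}

\begin{proof}
Choose $z_j\in Yv_{s_j}\cap W$. We may assume that $z_j\to z\in W$. For
$\theta\in\R$, the set $Yv_{s_j}$ is invariant under
$$v_{-s_j}\,a_{\theta/s_j}\,v_{s_j}
=a_{\theta/s_j}\,v_{s_j(1-e^{-\theta/s_j})},$$
which tends to $v_\theta$. Hence $zV\subset X$, and so $zN\subset X$. Since $z$
is conical, Theorem \ref{thm.N} applies.
\end{proof}

For the rest of the section, let $X$ and $Y$ be as in Theorem \ref{thm.plane},
and fix $y\in Y\cap W$, which exists by Theorem \ref{thm.rec}(2). We work in the
coordinates of $y$. Thus $0,\infty\in\La$.

\subsection*{Proof of Theorem \ref{thm.plane}(1)}
Suppose that $x_n:=yg_n\in X$ with $g_n\to e$ and $g_n\notin HV$. By Lemma
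\ref{lem.matrix}(3), for large $n$ we can define $r_n\to\infty$ by
$\max(|\alpha_n|r_n^2,|\beta_n|r_n)=1$. Along a subsequence,
$$q_n(r_n\tau)\to Q(\tau),\qquad |c_n|r_n\to\zeta\in[0,\infty],$$
where $Q$ is a non-zero polynomial of degree at most two with $Q(0)=0$.

\medskip

We claim that $\T(x_n)\cap[-r_n,r_n]\ne\emptyset$ for all large $n$ (compare
\cite[Theorem 4.1]{MMOhoro}). If not, then along a subsequence each arc
$g_n([-r_n,r_n])$ lies in a component of $\widehat\C-\La$. These arcs converge
to $\widehat\R$, so their spherical diameters are bounded below, and we may
assume that the component is a fixed $B$. Then $\widehat\R\subset\ov B$ while
$0,\infty\notin B$, so $B$ is the lower or the upper half-plane. Say it is the
lower one; the other case differs only by signs. Then $q_n<0$ on $[-r_n,r_n]$,
so $Q(\pm1)\le0$. On the other hand, $g_n(\infty)$ lies in $\La$, hence not in
$B$, and this says that $\alpha_n\ge0$. So the coefficient of $\tau^2$ in $Q$ is
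non-negative. Together with $Q(0)=0$ and $Q(\pm1)\le0$, this forces $Q=0$, a
contradiction. The claim follows.

\medskip

Let $\lambda\ge1$, with $\lambda\zeta\ge2$ if $\zeta\ne0$. By the claim, Theorem
\ref{thm.rec}(1) applies to the frames $x_n$ and the scales $\lambda r_n$. Along
a further subsequence we obtain $t_n$ with
$$x_nu_{t_n}\to z\in X\cap W,\qquad t_n/r_n\to\tau\in\R,\qquad |\tau|\ge\lambda.$$
Either $c_nt_n\to0$ or $\liminf|c_nt_n|\ge2$, and in both cases
$\liminf|\sigma_n(t_n)|\ge1$. Also $\alpha_nt_n\to0$. So $E_n(t_n)\to e$ by
Lemma \ref{lem.matrix}(2). Since $Y$ is $AU$-invariant, \eqref{eq.factor} gives
$$x_nu_{t_n}=yg_nu_{t_n}\in Y\,v_{q_n(t_n)}\,E_n(t_n).$$
In the limit, $z\in Yv_{Q(\tau)}$. Hence $Yv_{Q(\tau)}$ meets $W$, and it is
contained in $X$ by \eqref{eq.min}. As $\lambda\to\infty$, we have
$|Q(\tau)|\to\infty$. Lemma \ref{lem.sweep} now gives $X=\RFPM$, contrary to the
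hypothesis. \qed

\subsection*{Proof of Theorem \ref{thm.plane}(2)}
Let $O$ be as in (1); we may take it relatively compact. We first show that
\begin{equation}\label{eq.local}
g\in O\text{ and }yg\in Y\quad\Longrightarrow\quad g\in H.
\end{equation}
Conical frames are dense in $Y$, the map $g\mapsto yg$ is a local homeomorphism,
and $H$ is closed. So we may assume that $yg$ is conical. By (1), $g=hv$ with
$h\in H$ and $v\in V$. By Corollary \ref{cor.rec}, $ygu_{t_n}$ converges to a
conical frame $z\in Y$ for some $|t_n|\to\infty$. Applying \eqref{eq.factor} and
Lemma \ref{lem.matrix}(1) to $h$, we get
$$ygu_{t_n}=yhu_{t_n}v\in Y\,E(t_n)\,v,\qquad E(t_n)\to e.$$
Thus $z\in Yv$, and $Yv=Y$ by \eqref{eq.min}. Since the stabilizer of $Y$ is
$A$, we have $v=e$. This proves \eqref{eq.local}.

By Theorem \ref{thm.rec}(2), the closure of any $AU$-orbit in $Y$ contains a
conical frame, so it is all of $Y$. In particular,
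\begin{equation}\label{eq.enter}
\text{for every }z\in Y,\text{ there is }b\in AU\text{ with }zb\in yO.
\end{equation}
With \eqref{eq.local}, this gives $Y\subset yH\cap\RFPM$.

For the reverse inclusion, we show that $\Delta:=\Ga\cap H$ has limit set
$\La\cap\widehat\R$ (compare \cite[Lemma 4.5]{OS}). Let $\xi\in\La\cap\R$ be
conical. The frames $yu_\xi a_{-s}\in Y$, $s\ge0$, lie over a geodesic ray
toward $\xi$. So $yu_\xi a_{-s_n}\to z\in Y$ for some $s_n\to\infty$. Take $b$
as in \eqref{eq.enter}. For large $n$, we have $yu_\xi a_{-s_n}b=yh_n$ with
$h_n\in O$, and $h_n\in H$ by \eqref{eq.local}. Therefore
$$\gamma_n:=u_\xi a_{-s_n}bh_n^{-1}\in\Delta\qquad\text{and}\qquad
\gamma_no\to\xi.$$
By Lemma \ref{lem.thick}, $\La\cap\R=\T(y)$ is perfect and unbounded. As
$\mathcal P$ is countable, such points $\xi$ are dense in $\La\cap\widehat\R$.
So the limit set of $\Delta$ is $\La\cap\widehat\R$.

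In particular $\Delta$ is non-elementary, and the orbit $\Delta(\infty)$ is
dense in $\La\cap\widehat\R$. Since $H/AU=\widehat\R$, this means that
$\Delta AU$ is dense in $\{h\in H:h^+\in\La\}$. Hence
$yH\cap\RFPM\subset\ov{yAU}\subset Y$. Finally, $yH=YK_H$ is closed because
$K_H$ is compact. \qed

\section{The classification}\label{sec.fin}

\subsection*{Proof of Theorem \ref{thm.main}}
Let $x=[g]$. If $xU$ is not closed, then $xu_{t_n}$ converges for some
$|t_n|\to\infty$. The points $gu_{t_n}o$ then stay at bounded distance from
$\Ga o$ and tend to $g^+$, so $g^+\in\La$. We may therefore assume that
$x\in\RFPM$. If $x$ is not conical, then $U$ acts on the torus $xN$ of Lemma
\ref{lem.geom}(1) as a linear flow, and (1) or (2) holds.

Suppose that $x$ is conical and $X:=\ov{xU}\ne\RFPM$. We prove (3). This
statement is unaffected by replacing $x$ with an element of $xV$. So by Theorem
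\ref{thm.min}, we may assume that $X$ contains a conically minimal set $Y$ with
stabilizer $A$. Let $y$ and $O$ be as in Theorem \ref{thm.plane}. Since $xU$
meets $yO$, we have
$$xu=yhv^{-1}\quad\text{for some }u\in U,\ h\in H,\ v\in V.$$
The frame $yh=xuv$ is conical, and it lies in $yH\cap\RFPM=Y$. So
$\ov{yhU}=Y$. Moreover $xvH=yH$ is closed, and
$$\ov{xU}=\ov{yhU}\,v^{-1}=Yv^{-1}=xvHv^{-1}\cap\RFPM. \eqno\qed$$

\subsection*{Proof of Theorem \ref{thm.mnfd}}
The projection $\pi:\FM\to\M$ is proper, so if $\chi=\pi(xU)$, then
$\ov\chi=\pi(\ov{xU})$. Since $\pi(\RFPM)=\M$, cases (1), (2) and (4) of Theorem
\ref{thm.main} give the corresponding cases of Theorem \ref{thm.mnfd}. In case
(3), put $y=xv$. Then
$$\pi(yAUv^{-1})\subset\ov\chi\subset\pi(yHv^{-1}).$$
The two outer sets coincide, because $AU$ acts transitively on the surface
$Hv^{-1}o$, which is parallel to the plane $Ho$. Since $yH$ is closed, the orbit
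map $\op{stab}_H(y)\ba H\to\FM$ is proper. Hence the totally geodesic surface
$\pi(yH)$ and the parallel surface $\ov\chi$ are properly immersed. \qed

\subsection*{Proof of Corollary \ref{cor.planes}}
The perfect set $\T(x)$ is uncountable, so in the coordinates of $x$ it contains
a conical point. Moving $x$ within $xH\cap\RFM$, we may assume that $x$ is
conical. Suppose that $\ov{xU}\ne\RFPM$. By the proof of Theorem \ref{thm.main},
$\ov{xU}=Yv_s$ for some $s\in\R$, where $Y=yH\cap\RFPM$ and $yH=xv_{-s}H$ is
closed. As $xH$ is not closed, $s\ne0$. The set $Yv_s$ meets $W$ by Corollary
\ref{cor.rec}. Hence so do the subsets $Yv_sa_{-j}=Yv_{e^js}$ of $\ov{xAU}$, and
Lemma \ref{lem.sweep} gives $\ov{xAU}=\RFPM$. This equality also holds when
$\ov{xU}=\RFPM$. Multiplying it by $K_H$ yields $\ov{xH}=\RFPM\cdot H$. \qed

\end{document}
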